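\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{tcolorbox}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\Split}{\textsc{Split}}
\newcommand{\Push}{\textsc{Push}}
\newcommand{\Route}{\textsc{Route}}
\newcommand{\Peel}{\textsc{Peel}}
\newcommand{\one}{\mathbf{1}}

\title{Deterministic Dynamic Submodular Maximization\\ with Polylogarithmic Update Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In fully dynamic submodular maximization, elements are inserted and deleted, and one must keep a set of at most $k$ present elements that has large value under a monotone submodular function. Randomized algorithms reach the optimal ratio $\frac12-\epsilon$ with polylogarithmically many oracle queries per update. We ask what ratio the same budget allows without randomness.

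We give a deterministic algorithm with polylogarithmic amortized query complexity whose ratio is $(\log n)^{-O(\log\log n)}$ for every $k$, where $n$ bounds the number of elements. We also prove that no deterministic algorithm has ratio better than $(\log n)^{-\Omega(1)}$, even with $2^{\sqrt{\log n}}$ queries per update. This determines the optimal deterministic ratio up to a factor $O(\log\log n)$ in the exponent. For small $k$ the lower bound i{}s tight: returning the best single element is essentially optimal.

The algorithm uses a tree of greedy solutions in which each additional level roughly squares the number of disjoint solutions found. The lower bound uses a new way to build a submodular function from an arbitrary finite metric space.
\end{abstract}

\section{Introduction}
Let $f:2^V\to\mathb{}b{R}_{\ge0}$ be monotone and submodular, and let $k$ be an integer. Finding a set of at most $k$ elements that maximizes $f$ is the standard model for data summarization, coverage and influence maximization. Offline, the deterministic greedy algorithm has ratio $1-1/e$~\cite{NWF}. In many applications, however, the available elements keep changing, and running greedy again after every change is too expensive.

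\paragraph{Related work.}
Outside the dynamic model, randomness has repeatedly turned out to be unnecessary. The streaming $(\frac12-\epsilon)$-approximation of Badanidiyuru, Mirzasoleiman, Karbasi and Krause~\cite{BMKK} is deterministic. Buchbinder and Feldman matched the optimal randomized ratios for unconstrained maximization~\cite{BF18} and, up to $\epsilon$, for monotone maximization over a matroid~\cite{BF24}. When there are only insertions, Chen and Peng~\cite{CP} maintain ratio $1-1/e-\epsilon$ deterministically with $O(\epsilon^{-2}\log(k/\epsilon))$ amortized queries.

\paragraph{Submodular maximization in the dynamic model.}
Lattanzi et al.~\cite{LMNTZ} and Monemizadeh~\cite{Mon} began the study of streams with both insertions and deletions. Banihashem, Biabani, Goudarzi, Hajiaghayi, Jabbarzade and Monemizadeh~\cite{BBGHJM} pointed out gaps in the original analysis of~\cite{LMNTZ} and gave a simpler $(\frac12-\epsilon)$-approximation with polylogarithmic amortized query complexity. This ratio is optimal, since ratio $\frac12+\epsilon$ requires $n^{\tilde\Omega(\epsilon)}/k^3$ queries~\cite{CP}. Matroid constraints were treated in~\cite{DFLNZ,BBGHJM24}, and recently with polylogarithmic update time in~\cite{BGHJM26}. All these algorithms are randomized and are analyzed against an adversary that cannot see their solutions. A deterministic algorithm would need no such assumption, which raises the following question.

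\begin{tcolorbox}[colback=white!90!gray,boxrule=0pt]
\textbf{Deterministic polylogarithmic question:} What is the best approximation ratio that a deterministic dynamic algorithm can maintain with $\mathrm{poly}(\log n)$ queries per update?
\end{tcolorbox}

We show that the answer lies between $(\log n)^{-O(\log\log n)}$ and $(\log n)^{-\Omega(1)}$ (Theorem~\ref{thm:main}). In particular, the theorem of~\cite{BBGHJM} has no deterministic counterpart, even at a much worse ratio. We know of no published deterministic algorithm with polylogarithmic query complexity that beats the trivial ratio $1/k$, and of no published lower bound for this problem at a ratio below $\frac12$. We do not close the gap in the exponent, and we have not optimized any constants.

\subsection{Preliminaries}
\textbf{Submodular functions.}
All set functions that we optimize are monotone and submodular, with value $0$ at $\emptyset$. We write $g(A|B)=g(A\cup B)-g(B)$. The function $g(\cdot|B)$ has the same three properties. The \emph{overlap} of $A$ and $B$, called mutual coverage in~\cite{GL}, is
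\[
I_g(A;B)=g(A)+g(B)-g(A\cup B)=g(B)-g(B|A).
\]

\begin{fact}\label{fact:overlap}
For all sets $A,B,Q,S$ the following hold.
\begin{enumerate}
\item[(a)] $0\le I_g(A;B)\le g(B)$, and $I_g(A;B)$ is nondecreasing in $A$ and in $B$.
\item[(b)] $I_g(A\cup Q;B)=I_g(A;B)+I_h(Q;B)$, where $h=g(\cdot|A)$.
\item[(c)] $g(S)\le I_g(A;B)+\sum_{e\in S}\big(g(e|A)+g(e|B)\big)$.
\end{enumerate}
\end{fact}
\begin{proof}
Parts (a) and (b) follow from the formula $g(B)-g(B|A)$ and symmetry. For (c), submodularity and monotonicity give $g(S)+g(A\cup B)\le g(S\cup A)+g(S\cup B)$. Hence $g(S)\le I_g(A;B)+g(S|A)+g(S|B)$, and subadditivity finishes the proof.
\end{proof}

\textbf{Oracle access and dynamic model.}
The function $f$ is fixed and is accessed through value queries. The stream starts from the empty set, and at most $n\ge k$ elements are present at any time. We assume that $n$ is known; otherwise one restarts whenever the number of elements doubles. Let $\opt$ be the largest value of a set of at most $k$ present elements. An algorithm has \emph{ratio} $\alpha$ if after every update it outputs at most $k$ present elements of value at least $\alpha\cdot\opt$. It has \emph{amortized query complexity} $T$ if, for every $t$, it makes at most $Tt$ queries during the first $t$ updates. As in~\cite{BBGHJM}, queries are our measure of time. Our algorithm queries only present elements, while our lower bound allows any query.

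\textbf{Notation.} Logarithms have base $2$. The indicator vector of a set $S$ is $\one_S$.

\section{Polylogarithmic update time without randomness}
\subsection{Prior work}
Existing methods meet three obstacles.

\paragraph{First obstacle: the sample must stay hidden.}
The algorithm of~\cite{BBGHJM} draws its solution at random from a large pool. An oblivious adversary must delete much of the pool to destroy the sample, and these deletions pay for scanning the pool again. A deterministic choice can be destroyed by $k$ deletions. We therefore want \emph{many disjoint} good solutions for about the cost of one scan.

\paragraph{Second obstacle: summaries do not compose.}
The usual deterministic alternative is to summarize blocks of the input separately and merge the summaries. Already for coverage functions, such composable coresets lose a factor polynomial in $k$~\cite{IMMM}.

\paragraph{Third obstacle: hardness stops at $\frac12$.}
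The hard instances of~\cite{CP} are hard for randomized algorithms too. They cannot rule out any constant ratio below $\frac12$.

\subsection{Overview of our algorithm}
\paragraph{Offline algorithm.}
Say that a set $F$ \emph{filters} $e$ if the marginal gain of $e$ to $F$ is below a threshold. Our main procedure, \Split{}, either finds many disjoint good solutions or finds a set of small value that filters half of the input. It uses a tree with a greedy solution at each node. An element that the root does not filter is sent down the tree. A node may enlarge its own solution only by a set that has large overlap with the solution of \emph{every} child. So if the root solution becomes valuable, all leaf solutions are valuable too.

Every level of the tree loses a factor $O(\log^2 n)$, so the tree must be shallow and its nodes must have many children. We cannot afford to compare each element with each child. Instead, a node with $m$ children buffers $m$ elements and computes a greedy solution $Q$ of the buffer. If $Q$ has large overlap with all children, the node adds $Q$ to its solution. Otherwise it takes a child that has small overlap with $Q$ and compares the whole buffer with this one child. If many elements pass, they are sent there. If not, most elements are filtered by two sets of small overlap. By Fact~\ref{fact:overlap}(c), their greedy solution at a slightly higher threshold has at most half the value of $Q$. This can repeat only $O(\log n)$ times.

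The cost of this search is nearly linear in $m$. A node can therefore have almost as many children as each child has leaves, and height $O(\log\log n)$ suffices.

\paragraph{Dynamic algorithm.}
Repeated calls to \Split{} partition a set into good solutions and a remainder whose optimum is small. The bound on the remainder stays true under deletions. A solution that loses half of its elements is dissolved, and its survivors are inserted again. We handle insertions by the logarithmic method of Bentley and Saxe~\cite{BS}, and we guess $\opt$ by parallel runs as in~\cite{BMKK,LMNTZ,BBGHJM}.

\subsection{Overview of techniques}
\paragraph{Lower bound.}
Bateni et al.~\cite{BEF} designed an adversary for dynamic clustering. It answers distance queries from a graph of small degree and deletes the points that were queried too often. The algorithm then ends up with points that are close together, although far-apart points exist. We reuse this adversary. For that we need a rule that turns \emph{every} finite metric into a submodular function, such that $f(S)$ depends only on the distances inside $S$ and far-apart sets are worth much more than tight clusters. Covering by balls is not such a rule, because the union of balls around $S$ depends on points outside $S$.

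We let the elements of $S$ generate a potential $U$ through a nonlinear equation whose kernel decays like a small power of the distance. The marginal gain of a point is a negative power of its potential. Submodularity then reduces to the statement that a certain resolvent matrix has nonnegative entries. For ultrametric kernels this follows from the theory of inverse $M$-matrices~\cite{MMS}. We prove it for all metrics by switching on the distance scales one at a time.

\textbf{Comparison with prior work.}
Besides the ingredients credited above, we use the device of~\cite{CP} of capping the function so that large queries reveal nothing. Our function resembles the magnitude of a metric space, which is not submodular in general~\cite{AWSGS}, although it yields submodular functions on special spaces~\cite{Dev}. The new ingredients are the buffered search (Lemma~\ref{lm:route}) and the function construction (Lemmas~\ref{lm:resolvent} and~\ref{lm:function}).

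\section{Proposed algorithm}
\subsection{Choice of parameters}
Let $\ell$ be the smallest power of two that is at least $\max\{512,2\log n\}$, and set
\[
J=2\log\ell,\qquad P=\ell^7,\qquad W=\ell^{3J}=(\log n)^{O(\log\log n)}.
\]
Since $\ell\ge512$, we have $16J\le\ell$ and $2+J(1+\log\ell)<\ell/2$. The second inequality gives
\begin{equation}\label{eq:ell}
2^{\ell-1}>2n(2\ell)^J.
\end{equation}

\subsection{Offline algorithm}
The input of \Split{} (Algorithm~\ref{alg:split}) is a function $g$, a set $Y$ of $N\le n$ elements, a threshold $\tau>0$ and an integer $s\ge1$. We require that $g(e)<2\tau$ for all $e\in Y$.

For $N\ge32JPs$, the tree is defined as follows. Let $M\ge2$ be the largest power of two that is at most $N/(16JPs)$. Put $M_0=1$ and
\[
m_j=\min\Big\{\frac{M}{M_{j-1}},\ \max\Big\{P,\frac{M_{j-1}}{W}\Big\}\Big\},\qquad M_j=m_jM_{j-1},
\]
up to the first index $H$ with $M_H=M$. Each $m_j$ is a power of two and is at least $2$. The root has height $H$, the leaves have height $0$, and a node of height $j\ge1$ has $m_j$ children. There are $M$ leaves and fewer than $2M$ nodes. The threshold for height $j$ is
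\[
\tau_j=\tau\,(2\ell)^{j-H}.
\]
Every node $u$ has an ordered \emph{solution} $F_u$, and every inner node has a \emph{buffer} $B_u$. All of these start empty. The \emph{greedy solution} of a set $B$, for a function $h$ and a threshold $\theta$, is obtained by starting with $Q=\emptyset$, scanning $B$ once, and appending $e$ to $Q$ whenever $h(e|Q)\ge\theta$. Afterwards $h(Q)\ge\theta|Q|$, and $h(e|Q)<\theta$ for all $e\in B$.

\begin{algorithm}[ht]
\caption{Finding many solutions or one filter}\label{alg:split}
\begin{algorithmic}[1]
\Function{Split}{$g,Y,\tau,s$}
  \If{$|Y|<32JPs$} \Return the filter $Y$ \EndIf
  \For{$e\in Y$}
    \If{$g(e|F_{\mathrm{root}})\ge\tau$} $\Push(\mathrm{root},e)$ \EndIf
  \EndFor
  \If{$\sum_u|F_u|<4Ms$} \Return the filter $F_{\mathrm{root}}$ \EndIf
  \State Cut $\lfloor|F_u|/s\rfloor$ disjoint \emph{groups} of size $s$ from each $F_u$, and \Return all groups
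\EndFunction
\Procedure{Push}{$u,e$} \Comment{$j$ is the height of $u$}
  \If{$j=0$} append $e$ to $F_u$
  \Else
    \State Add $e$ to $B_u$
    \If{$|B_u|=m_j$} $\Route(u)$ \EndIf
  \EndIf
\EndProcedure
\Procedure{Route}{$u$} \Comment{$j$ is the height of $u$}
  \State $h\gets g(\cdot|F_u)$, \quad $B\gets B_u$
  \For{$i=1,2,\dots$}
    \State $Q_i\gets$ the greedy solution of $B$ for $h$ and the threshold $2i\tau_{j-1}$
    \If{$I_h(Q_i;F_c)\ge h(Q_i)/(4\ell)$ for every child $c$ of $u$}\label{line:test}
      \State Append $Q_i$ to $F_u$, discard the rest of $B_u$, set $B_u\gets\emptyset$, and \Return\label{line:grow}
    \EndIf
    \State $c\gets$ a child that fails the test, \quad $B^+\gets\{e\in B: g(e|F_c)\ge\tau_{j-1}\}$
    \If{$|B^+|\ge m_j/\ell$}
      \For{$e\in B^+$, stopping as soon as $F_c$ changes}
        \State Remove $e$ from $B_u$ and call $\Push(c,e)$
      \EndFor
      \State \Return
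    \EndIf
    \State $B\gets B\setminus B^+$
  \EndFor
\EndProcedure
\end{algorithmic}
\end{algorithm}

The procedure \Peel{} (Algorithm~\ref{alg:peel}) receives a target value $v$ and a set $X$ with $f(e)<v$ for all $e\in X$. It partitions a copy of $X$ into groups and a \emph{remainder}.

\begin{algorithm}[ht]
\caption{Offline algorithm}\label{alg:peel}
\begin{algorithmic}[1]
\Function{Peel}{$X,v$}
  \State $C\gets\emptyset$
  \For{$s=1,2,4,\dots$ with $s\le k$}
    \State $Y\gets\{e\in X: f(e|C)\ge v/s\}$
    \While{$Y\ne\emptyset$}
      \State Call $\Split(f(\cdot|C),Y,v/s,s)$
      \If{it returns a filter $F$} $C\gets C\cup F$
      \Else{} record the groups and remove their elements from $X$
      \EndIf
      \State $Y\gets\{e\in Y\cap X: f(e|C)\ge v/s\}$
    \EndWhile
  \EndFor
  \State \Return the recorded groups and the remainder $X$
\EndFunction
\end{algorithmic}
\end{algorithm}

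\subsection{Insertion}
For a target $v$, we keep the elements in disjoint \emph{buckets} $X_0,X_1,\dots$, each partitioned into groups and a remainder. To insert $e$, find the smallest $i$ with $1+|X_0|+\dots+|X_i|\le2^i$. Move $e$ and all elements of $X_0,\dots,X_{i-1}$ into $X_i$. Forget the old partitions of these buckets and call $\Peel(X_i,v)$. Note that $i\le\lceil\log n\rceil$.

\subsection{Deletion}
To delete $e$, remove it from its bucket. If $e$ was in a group that has now lost at least half of its original elements, we \emph{dissolve} that group. This means that we remove its surviving elements from the bucket and then insert them again one by one.

\subsection{Unknown \texorpdfstring{$\opt$}{OPT}}
We keep one run for every target $v=2^p$ with $p\in\mathbb{Z}$. Run $v$ receives the elements with $v/k\le f(e)<v$, so each element takes part in at most $1+\log k$ runs. We output the better of two sets: the best present singleton, and any group of the largest run that currently has a group.

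\section{Theoretical analysis}
Our main result is the following.

\begin{theorem}\label{thm:main}
For dynamic monotone submodular maximization under a cardinality constraint $k$:
\begin{enumerate}
\item[(i)] There is a deterministic algorithm with amortized query complexity $\mathrm{poly}(\log n)$ and ratio $(\log n)^{-O(\log\log n)}$. Both bounds are independent of $k$.
\item[(ii)] There is a constant $c>0$ such that, for large $n$ and $\log n\le k\le2^{\sqrt{\log n}}$, every deterministic algorithm with amortized query complexity at most $2^{\sqrt{\log n}}$ has ratio at most $(\log n)^{-c}$.
\item[(iii)] For every $\epsilon\in(0,1]$, large $n$ and $k\le(\log n)^{\epsilon/5000}$, every such algorithm has ratio at most $(1+\epsilon)k^{-1+\epsilon}$. The best singleton has ratio $1/k$ and costs one query per insertion.
\end{enumerate}
\end{theorem}

It follows from three theorems, which we prove in Sections~\ref{sec:approx}, \ref{sec:query} and~\ref{sec:lower} respectively.

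\begin{theorem}\label{thm:approx}
After every update, the output of our algorithm has value at least $\opt/W^3$.
\end{theorem}

\begin{theorem}\label{thm:query}
The amortized query complexity of our algorithm is $O(\ell^{20})$.
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $\eta\in(0,\frac12]$ and $T\ge1$, and let $k,D\ge1$ be integers with $n\ge(90Tk^5/\eta^2)^D$. Every deterministic algorithm with amortized query complexity $T$ has ratio at most
\[
\alpha:=(1+\eta)\Big(\frac1k+D^{-\eta/1000}\Big)^{1-\eta}.
\]
This holds even if all insertions precede all deletions.
\end{theorem}

\section{Proofs}
Sections~\ref{sec:inv} and~\ref{sec:split} concern a single call to \Split{}.

\subsection{Invariants}\label{sec:inv}
\begin{lemma}\label{lm:height}
The tree has height $H\le J$.
\end{lemma}
\begin{proof}
Suppose that $H>J$. Then $m_j=\max\{P,M_{j-1}/W\}$ for all $j\le J$. This gives $M_{J/2}\ge P^{J/2}\ge2W$, and $M_j/W\ge(M_{j-1}/W)^2$ for $j\le J$. Hence $M_J\ge2^{2^{J/2}}=2^\ell>n\ge M$, a contradiction.
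\end{proof}

Every call $\Push(u,e)$ at height $j$ satisfies $g(e|F_u)\ge\tau_j$, because the caller has tested this for the current $F_u$. The buffer $B_u$ is emptied whenever $F_u$ changes. Therefore, at all times,
\begin{equation}\label{eq:buffer}
g(e|F_u)\ge\tau_j\qquad\text{for all }e\in B_u.
\end{equation}

\begin{lemma}\label{lm:route}
A call to \Route{} at height $j$ returns in some round $i<\ell$ and removes at least one element from the buffer. All its sets $Q_i$ are nonempty. Apart from recursive calls, it makes $O(\ell m_j)$ queries.
\end{lemma}
\begin{proof}
A round that does not return removes fewer than $m_j/\ell$ elements from $B$. So $B\ne\emptyset$ in every round $i\le\ell$. In these rounds the threshold $2i\tau_{j-1}$ is at most $\tau_j$. By \eqref{eq:buffer}, $Q_i\neq\emptyset$, and so $h(Q_i)\ge\tau_0$.

Suppose that round $i<\ell$ does not return, and let $c$ be the child chosen in it. Every element $e$ left in $B$ satisfies
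\[
h(e|Q_i)<2i\tau_{j-1}\qquad\text{and}\qquad h(e|F_c)\le g(e|F_c)<\tau_{j-1}.
\]
We also have $h(Q_{i+1})\ge(2i+2)\tau_{j-1}|Q_{i+1}|$. By Fact~\ref{fact:overlap}(c),
\[
h(Q_{i+1})\le I_h(Q_i;F_c)+(2i+1)\tau_{j-1}|Q_{i+1}|\le\frac{h(Q_i)}{4\ell}+\frac{2i+1}{2i+2}\,h(Q_{i+1}).
\]
Hence $h(Q_{i+1})\le\frac{2i+2}{4\ell}h(Q_i)\le\frac12h(Q_i)$. Since $h(Q_1)\le2\tau n$, reaching round $\ell$ would give
\[
\tau(2\ell)^{-J}\le\tau_0\le h(Q_\ell)\le2^{-(\ell-1)}\cdot2\tau n,
\]
contrary to \eqref{eq:ell}. Both ways of returning remove an element from the buffer. Each round makes $O(1)$ queries per buffered element and per child.
\end{proof}

It follows that $|B_u|\le m_j$ at all times. Each pushed element lies in exactly one buffer or one solution, unless it has been discarded.

\begin{lemma}\label{lm:parent}
At all times, $g(F_u)\le4\ell\cdot g(F_c)$ for every node $u$ and every child $c$ of $u$. Moreover, $g(S)\ge\tau_0|S|$ for every node $u$ and every $S\subseteq F_u$.
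\end{lemma}
\begin{proof}
We claim that $I_g(F_u;F_c)\ge g(F_u)/(4\ell)$ at all times. Initially both sides are zero. When $F_c$ grows, the left side does not decrease. When $Q_i$ is appended to $F_u$, the right side grows by $h(Q_i)/(4\ell)$. By Fact~\ref{fact:overlap}(b) the left side grows by $I_h(Q_i;F_c)$, which is at least as much by the test in Line~\ref{line:test}. The first statement now follows from Fact~\ref{fact:overlap}(a).

Every element of $F_u$ has marginal gain at least $\tau_0$ to its predecessors in $F_u$. The second statement follows by submodularity.
\end{proof}

\subsection{Properties of \Split{}}\label{sec:split}
\begin{lemma}\label{lm:split}
\Split{} makes $O(\ell^9N)$ queries and returns one of the following:
\begin{enumerate}
\item[(a)] disjoint groups of size $s$ that together contain at least $N/\ell^8$ elements of $Y$, such that $g(S)\ge\tau|S|/W$ for every subset $S$ of a group;
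\item[(b)] a filter $F\subseteq Y$ with $g(F)\le W\tau s$, such that $g(e|F)<\tau$ for at least half of the elements $e\in Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $N<32JPs$, then $g(Y)\le64JP\tau s\le W\tau s$, and (b) holds. Assume now that the tree is built. Let $A_j$ be the final total size of the solutions at height $j$, and let $A=\sum_jA_j\le N$.

Let $u$ be a node and $w$ a leaf below it. Lemmas~\ref{lm:height} and~\ref{lm:parent} give
\begin{equation}\label{eq:leaf}
\tau_0|F_u|\le g(F_u)\le(4\ell)^Jg(F_w)\le(4\ell)^J\cdot2\tau|F_w|.
\end{equation}
Thus $|F_u|\le2(8\ell^2)^J|F_w|\le W|F_w|$. Averaging over the $M_j$ leaves below each node of height $j$ gives $A_j\le WA_0/M_j$. By construction, either $m_j\le P$ or $m_j\le M_{j-1}/W\le M_j/W$. In both cases,
\begin{equation}\label{eq:count}
m_jA_j\le PA\qquad\text{and}\qquad m_jA_{j-1}\le PA.
\end{equation}

\textbf{Queries.}
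A call to \Route{} at height $j$ enlarges a solution at height $j$, or enlarges a solution at height $j-1$, or pushes at least $m_j/\ell$ elements to height $j-1$. Each element is pushed to height $j-1$ at most once. So there are at most $A_j+A_{j-1}+\ell N/m_j$ such calls. By Lemma~\ref{lm:route} and \eqref{eq:count}, they make $O(\ell(P+\ell)N)$ queries. The sum over all heights is $O(\ell^9N)$.

\textbf{Case 1: $A\ge4Ms$.}
Each of the fewer than $2M$ solutions leaves fewer than $s$ elements outside the groups. So the groups contain at least $2Ms\ge N/(16JP)\ge N/\ell^8$ elements. Since $\tau_0\ge\tau/W$, Lemma~\ref{lm:parent} gives (a).

\textbf{Case 2: $A<4Ms$.}
Some leaf has fewer than $4s$ elements, so \eqref{eq:leaf} gives $g(F_{\mathrm{root}})\le8(4\ell)^J\tau s\le W\tau s$. We count the elements that were pushed to the root. Exactly $A$ of them are in solutions. Each execution of Line~\ref{line:grow} at height $j$ enlarges a solution and discards at most $m_j$ elements, so at most $\sum_jm_jA_j\le JPA$ elements are discarded. A buffer holds at most one element per child, so at most $2M$ elements are in buffers. The total is at most
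\[
4Ms(1+JP)+2M\le8JPMs\le N/2.
\]
Every other element had marginal gain below $\tau$ to a subset of the final $F_{\mathrm{root}}$. This gives (b).
\end{proof}

\subsection{Approximation guarantee}\label{sec:approx}
\begin{lemma}\label{lm:peel}
Every group returned by $\Peel(X,v)$ has at most $k$ elements, and every subset containing at least half of a group has value at least $v/(2W)$. Every set of at most $k$ elements of the remainder has value at most $\ell^2Wv$.
\end{lemma}
\begin{proof}
When the phase for $s$ starts, all $e\in X$ satisfy $f(e|C)<2v/s$. For $s=1$ this holds by assumption, and for later phases it holds because the previous phase has ended. So all calls to \Split{} are legal. The claim about groups follows from Lemma~\ref{lm:split}(a) and $f(S)\ge f(S|C)$.

Each filter at least halves $Y$ and increases $f(C)$ by at most $Wv$. There are at most $1+\log n$ phases, each with at most $1+\log n$ filters. The last phase has $s>k/2$, so every element of the remainder has $f(e|C)<2v/k$. A set $O$ of at most $k$ such elements therefore satisfies
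\[
f(O)\le f(C)+\sum_{e\in O}f(e|C)\le(1+\log n)^2Wv+2v\le\ell^2Wv.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Assume that $\opt>0$, and let $v$ be the largest target with $\ell^3Wv<\opt$. We claim that some present element has $f(e)\ge v$, or run $v$ has a group. Suppose that neither holds. Then every present element either has $f(e)<v/k$ or lies in one of the at most $\lceil\log n\rceil+1$ remainders of run $v$. Subadditivity and Lemma~\ref{lm:peel} give
\[
\opt\le v+(\lceil\log n\rceil+1)\ell^2Wv\le\ell^3Wv,
\]
a contradiction. A group that has not been dissolved still has more than half of its elements. So the output has value at least $v/(2W)\ge\opt/(4\ell^3W^2)\ge\opt/W^3$.
\end{proof}

\subsection{Query complexity}\label{sec:query}
\begin{proof}[Proof of Theorem~\ref{thm:query}]
By Lemma~\ref{lm:split}, each call to \Split{} in \Peel{} costs $O(\ell^9|Y|)$ queries and removes at least an $\ell^{-8}$ fraction of $Y$. So a phase costs $O(\ell^{17}|X|)$ queries, and \Peel{} costs $O(\ell^{18}|X|)$.

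Fix a run. When bucket $X_i$ is rebuilt, it has at most $2^i$ elements. By the minimality of $i$, more than $2^{i-1}$ of them have just entered it. We charge $O(\ell^{18})$ queries to each of these. After being inserted, an element only moves to higher buckets until it is deleted or its group is dissolved. So each insertion is charged $O(\ell^{19})$ queries in total.

A dissolved group has no more survivors than deleted elements, and each deletion affects at most one group. Hence the number of insertions into the run, counting repeated ones, is at most the number of its updates. Each update concerns $O(\ell)$ runs, and choosing the output takes $O(1)$ further queries.
\end{proof}

\subsection{Lower bound}\label{sec:lower}
Fix $\eta$, $k$ and $D$ as in Theorem~\ref{thm:lower}, and put
\[
q=\frac2\eta-1\ge3,\qquad\beta=\frac{\eta}{1000}\le\frac1{500q},\qquad z(r)=\int_0^1\beta s^{\beta-1}e^{-sr}\,ds.
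\]
The kernel $z$ satisfies
\begin{equation}\label{eq:z}
z(0)=1,\quad z(1)\ge1-\beta,\quad z(r)\le r^{-\beta},\quad\text{and}\quad z(r)\ge e^{-2}t^{-\beta}\ \text{ if }t\ge1\text{ and }r\le2t.
\end{equation}
The second bound uses $e^{-s}\ge1-s$. The third uses $\int_0^\infty\beta y^{\beta-1}e^{-y}dy=\int_0^\infty y^\beta e^{-y}dy\le1$. The fourth follows by integrating only over $[0,1/t]$.

For a finite metric space $(V,d)$, let $Z$ be the matrix with entries $Z(x,y)=z(d(x,y))$. In this section $I$ denotes the identity matrix.

\subsubsection{A nonnegative resolvent}
\begin{lemma}\label{lm:resolvent}
Let $\Gamma=\mathrm{diag}(\Gamma_x)$ be nonnegative, and suppose that $Z\Gamma U\le qU$ for some positive vector $U$. Then $I+Z\Gamma$ is invertible, and all entries of $(I+Z\Gamma)^{-1}Z$ are nonnegative.
\end{lemma}
\begin{proof}
\textbf{Part 1 (balls have small mass).}
Let $B$ be a ball of radius $t\ge1$, and let $x$ minimize $U$ on $B$. By \eqref{eq:z},
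\[
qU(x)\ge\sum_{y\in B}Z(x,y)\Gamma_yU(y)\ge e^{-2}t^{-\beta}U(x)\sum_{y\in B}\Gamma_y.
\]
So $\sum_{y\in B}\Gamma_y\le e^2qt^\beta$. Hence, for every $u\in V$ and $\sigma\in(0,1]$,
\begin{equation}\label{eq:mass}
\sum_x\Gamma_xe^{-\sigma d(u,x)}=\int_0^\infty e^{-y}\!\!\sum_{x:\,d(u,x)\le y/\sigma}\!\!\Gamma_x\,dy\le e^2q\sigma^{-\beta}\int_0^\infty e^{-y}\max\{1,y\}\,dy\le11q\sigma^{-\beta}.
\end{equation}

\textbf{Part 2 (switching on the scales).}
Let $E_s(x,y)=e^{-sd(x,y)}$ and $Z_\sigma=\int_\sigma^1\beta s^{\beta-1}E_s\,ds$, so that $Z_1=0$ and $Z_0=Z$. Whenever the inverse exists, define
\[
R_\sigma=(I+Z_\sigma\Gamma)^{-1},\qquad G_\sigma=R_\sigma Z_\sigma,\qquad\rho_\sigma(u)=1-\sum_xG_\sigma(u,x)\Gamma_x.
\]
Then $G_\sigma$ is symmetric and $R_\sigma=I-G_\sigma\Gamma$. Differentiating gives
\begin{equation}\label{eq:flow}
-\frac{d}{d\sigma}G_\sigma=\beta\sigma^{\beta-1}R_\sigma E_\sigma R_\sigma^{\top}.
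\end{equation}
Let $\omega(r)=\sqrt r\,e^r$ and
\[
w_\sigma(u)=\sum_x|G_\sigma(u,x)|\,\Gamma_x\,\omega(\sigma d(u,x)).
\]
Call $\sigma\in(0,1]$ \emph{good} if $R_\sigma$ exists and $w_\sigma(u)<\rho_\sigma(u)/4$ for all $u$. This implies $\rho_\sigma>0$. The good values form an open subset of $(0,1]$ that contains $1$. Let $\sigma_0\in[0,1)$ be the smallest number such that all of $(\sigma_0,1]$ is good. We will show that $\sigma_0=0$.

\textbf{Part 3 (a good scale contributes nonnegative entries).}
Fix a good $\sigma$ and omit it from the subscripts. For points $u,v,x,y$, put $r=\sigma d(u,x)$ and $r'=\sigma d(v,y)$. The triangle inequality gives
\[
|E(u,v)-E(x,v)|\le(e^r-1)E(u,v)\le e^r\min\{1,r\}E(u,v)\le\omega(r)E(u,v).
\]
We apply the middle bound at $v$ and at $y$, use $E(u,y)\le e^{r'}E(u,v)$, and then exchange the roles of the two arguments. This gives
\[
|E(u,v)-E(x,v)-E(u,y)+E(x,y)|\le2e^{r+r'}\min\{r,r'\}E(u,v)\le2\omega(r)\omega(r')E(u,v).
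\]
Row $u$ of $R$ equals $\rho(u)\one_u+\sum_xG(u,x)\Gamma_x(\one_u-\one_x)$. Expanding rows $u$ and $v$ in this way, we obtain
\begin{align*}
\big|(RER^\top)(u,v)-\rho(u)\rho(v)E(u,v)\big|&\le\big(w(u)\rho(v)+\rho(u)w(v)+2w(u)w(v)\big)E(u,v)\\
&\le\tfrac58\,\rho(u)\rho(v)E(u,v).
\end{align*}
So the right side of \eqref{eq:flow} is nonnegative on $(\sigma_0,1]$. Since $G_1=0$, we get $G_\sigma\ge0$ and $\rho_\sigma\le1$ on this interval, and therefore
\begin{equation}\label{eq:increment}
0\le-\frac{d}{d\sigma}G_\sigma(u,v)\le2\beta\sigma^{\beta-1}\rho_\sigma(u)\,e^{-\sigma d(u,v)}.
\end{equation}

\textbf{Part 4 (every scale is good).}
Let $b=0.044$, so that $22q\beta\le b$. By \eqref{eq:mass} and \eqref{eq:increment}, $\frac{d}{d\sigma}\rho_\sigma(u)\le b\,\rho_\sigma(u)/\sigma$. Hence
\begin{equation}\label{eq:rho}
\rho_s(u)\le(s/\sigma)^b\rho_\sigma(u)\qquad\text{for }\sigma_0<\sigma\le s\le1.
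\end{equation}
For $\sigma<s\le1$, the inequality $\sqrt y\le e^{y/2}$ and \eqref{eq:mass} give
\[
\sum_x\Gamma_xe^{-sd(u,x)}\omega(\sigma d(u,x))\le\sqrt{\frac{\sigma}{s-\sigma}}\sum_x\Gamma_xe^{-(s-\sigma)d(u,x)/2}\le11q\sqrt{\frac{\sigma}{s-\sigma}}\Big(\frac{2}{s-\sigma}\Big)^{\beta}.
\]
We now integrate \eqref{eq:increment} over $s\in[\sigma,1]$, apply \eqref{eq:rho}, and substitute $s=\sigma y$. This yields
\[
w_\sigma(u)\le2^\beta b\,\rho_\sigma(u)\int_1^\infty y^{\beta+b-1}(y-1)^{-1/2-\beta}\,dy.
\]
The integral over $[1,2]$ is at most $1/(\frac12-\beta)<2.01$. On $[2,\infty)$ we have $y-1\ge y/2$, so this part is at most $2^{\beta+b}/(\frac12-b)<2.29$. Therefore $w_\sigma(u)\le\rho_\sigma(u)/5$ on $(\sigma_0,1]$.

By \eqref{eq:increment}, the entries of $G_\sigma$ are monotone in $\sigma$ and lie in $[0,2]$. So $G_\sigma$ and $R_\sigma=I-G_\sigma\Gamma$ converge as $\sigma\downarrow\sigma_0$, and the limit of $R_\sigma$ is the inverse of $I+Z_{\sigma_0}\Gamma$. Suppose that $\sigma_0>0$. Then $\rho_{\sigma_0}\ge\sigma_0^b>0$ by \eqref{eq:rho} with $s=1$, and $w_{\sigma_0}\le\rho_{\sigma_0}/5$. So $\sigma_0$ and a neighborhood of it are good, contrary to its minimality. Hence $\sigma_0=0$, the matrix $R_0$ exists, and $G_0\ge0$.
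\end{proof}

\subsubsection{From metrics to submodular functions}
\begin{lemma}\label{lm:function}
Let $K=\lceil2k^2/\eta\rceil$. There are a number $a>0$ and a rule that assigns to every finite metric space $(V,d)$ a monotone submodular function $f_d$ on $V$, with $f_d(\emptyset)=0$, such that:
\begin{enumerate}
\item[(a)] $f_d(S)$ depends only on the distances inside $S$, and $f_d(S)=k$ whenever $|S|\ge K$;
\item[(b)] $f_d(S)\ge a$ if $|S|=k$ and all distances between distinct points of $S$ equal $D$;
\item[(c)] $f_d(S)\le\alpha a$ if $|S|\le k$ and all distances between distinct points of $S$ equal $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{Part 1 (the potential).}
For $\mu\in\mathbb{R}_{\ge0}^V$, consider the positive solutions $U$ of
\begin{equation}\label{eq:potential}
U(u)=1+\sum_xZ(u,x)\,\mu_x\,U(x)^{-q}\qquad(u\in V).
\end{equation}
The Jacobian in $U$ of the left side minus the right side is $I+Z\Gamma$, where $\Gamma_x=q\mu_xU(x)^{-q-1}$. At a solution we have $Z\Gamma U=q(U-\one_V)\le qU$, so the Jacobian is invertible by Lemma~\ref{lm:resolvent}. Every solution lies in the compact box $1\le U\le1+\|\mu\|_1$. By compactness and the implicit function theorem, the number of solutions is finite and locally constant in $\mu$. For $\mu=0$ there is exactly one solution. So there is a unique solution $U_\mu$ for every $\mu$, and it is smooth in $\mu$.

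Let $G=(I+Z\Gamma)^{-1}Z$. Differentiating \eqref{eq:potential} gives $\partial U(u)/\partial\mu_v=G(u,v)U(v)^{-q}$, and hence
\[
\frac{\partial}{\partial\mu_v}U(u)^{1-q}=-(q-1)\,U(u)^{-q}\,G(u,v)\,U(v)^{-q}.
\]
The right side is symmetric in $u$ and $v$. So $U_\mu^{1-q}$ is the gradient of a function $\Phi(\mu)$ with $\Phi(0)=0$. The first derivatives of $\Phi$ are positive, and its second derivatives are nonpositive by Lemma~\ref{lm:resolvent}. Therefore, for every $\Lambda>0$, the set function
\[
S\mapsto\Phi(\Lambda\one_S)=\int_0^\Lambda\sum_{x\in S}U_{t\one_S}(x)^{1-q}\,dt
\]
is monotone and submodular. The restriction of $U_{t\one_S}$ to $S$ solves \eqref{eq:potential} on the metric space $S$. By uniqueness, $\Phi(\Lambda\one_S)$ depends only on the distances inside $S$.

\textbf{Part 2 (equilateral sets).}
Let $\psi(y)\ge1$ be the solution of $\psi^q(\psi-1)=y$, and let $\varphi(y)=\int_0^y\psi(t)^{1-q}dt$. As $y\to\infty$ we have $\psi(y)\sim y^{1/(q+1)}$. Since $\eta=2/(q+1)$, this gives $\varphi(y)\sim y^\eta/\eta$. Define
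\[
f_0(S)=\Phi(\Lambda\one_S)/\varphi(\Lambda).
\]
Suppose that all distances between distinct points of $S$ equal $r$, and put $\Sigma=1+(|S|-1)z(r)$. Then $U_{t\one_S}=\psi(t\Sigma)$ on $S$, so
\[
f_0(S)=\frac{|S|}{\Sigma}\cdot\frac{\varphi(\Lambda\Sigma)}{\varphi(\Lambda)}\longrightarrow|S|\,\Sigma^{\eta-1}\qquad\text{as }\Lambda\to\infty.
\]
In particular, every singleton has value exactly $1$, so $f_0(S)\le|S|$ for all $S$.

Let $a$ and $a'$ be the values of an equilateral set of $k$ points with $r=D$ and $r=1$ respectively. By \eqref{eq:z},
\[
\lim_{\Lambda\to\infty}a\ge k(1+kD^{-\beta})^{\eta-1}=\frac{(1+\eta)k^\eta}{\alpha},\qquad\lim_{\Lambda\to\infty}\Big(a'+\frac\eta2\Big)\le\frac{k^\eta}{1-\beta}+\frac\eta2<(1+\eta)k^\eta.
\]
We fix $\Lambda$, depending only on $\eta$, $k$ and $D$, so that $a'+\eta/2\le\alpha a$.

\textbf{Part 3 (capping).}
Define
\[
f_d(S)=\min\Big\{k,\ f_0(S)+\frac{\eta|S|}{2k}\Big\}.
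\]
This function is monotone and submodular, and it satisfies (a). It satisfies (b) because $a\le k$. A set $S$ as in (c) is isometric to a subset of the $k$-point space with all distances $1$. By monotonicity in that space, $f_0(S)\le a'$. So $f_d(S)\le a'+\eta/2\le\alpha a$.
\end{proof}

\subsubsection{The adversary}
The following strategy is that of Bateni et al.~\cite{BEF}, adapted from distance queries to value queries.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $|V|=n$ and $\Delta=4TK^2$. We maintain a graph $\mathcal G$ on $V$, initially without edges. A vertex is \emph{light} if its degree is less than $\Delta$, and \emph{heavy} otherwise. Let $\mathcal G^+$ be $\mathcal G$ together with all edges between light vertices. Let $d$ and $d^+$ be the shortest-path metrics of $\mathcal G$ and $\mathcal G^+$, truncated at $D$.

\textbf{Answering queries.}
We answer a query $S$ with $f_{d^+}(S)$. If $|S|<K$, we then take a shortest path of $\mathcal G^+$ between every two vertices of $S$ that are connected in $\mathcal G^+$, and add the edges of all these paths to $\mathcal G$. A shortest path contains at most two light vertices, since light vertices are pairwise adjacent. So it contains at most one new edge. A query therefore adds at most $K^2/2$ edges, all between vertices that were light before the query.

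Over time, $\mathcal G$ only gains edges, $\mathcal G^+$ only loses edges, and $\mathcal G\subseteq\mathcal G^+$ always holds. Right after a query $S$ with $|S|<K$, the metric $d$ agrees on $S$ with the metric used for the answer. It must then agree with it forever. By Lemma~\ref{lm:function}(a), at every moment \emph{all answers given so far are values of the single function $f_d$} defined by the current $\mathcal G$. The algorithm is deterministic, so the interaction so far is its true execution on $f_d$. In particular, it cannot ask more than $2nT$ queries during the first $2n$ updates. Throughout these updates, $\mathcal G$ has at most $nTK^2$ edges, and so there are at most $2nTK^2/\Delta=n/2$ heavy vertices.

\textbf{The stream.}
We insert all $n$ elements. After that, whenever the algorithm has finished an update and some present element is heavy, we delete one such element. Heavy vertices stay heavy, so this stops after at most $n/2$ deletions. At that point all present elements are light, including those in the output $S$. We add all edges inside $S$ to $\mathcal G$. These edges belong to $\mathcal G^+$, so all earlier answers remain valid. The hard instance consists of this stream and the final function $f_d$. By Lemma~\ref{lm:function}(c), $f_d(S)\le\alpha a$.

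\textbf{The optimum.}
Since $K\le3k^2/\eta$, every degree in $\mathcal G$ is at most $\Delta+K^2/2+k\le5TK^2\le45Tk^4/\eta^2$. A ball of radius $D-1$ therefore has at most $(45Tk^4/\eta^2)^D\le n/(2k)$ vertices. At least $n/2$ elements are present, so we can greedily choose $k$ of them at pairwise distance $D$. By Lemma~\ref{lm:function}(b), $\opt\ge a$. Hence the ratio of the algorithm is at most $\alpha$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Part (i) follows from Theorems~\ref{thm:approx} and~\ref{thm:query}, because $\ell=O(\log n)$ and $W^3=(\log n)^{O(\log\log n)}$.

For the other parts, let $T=2^{\sqrt{\log n}}$ and $k\le T$. For fixed $\eta$ and large $n$ we have $90Tk^5/\eta^2\le2^{7\sqrt{\log n}}$. So Theorem~\ref{thm:lower} applies with $D=\lfloor\sqrt{\log n}/7\rfloor$. If $k\ge\log n$, then $\eta=\frac12$ gives $\alpha=O((\log n)^{-1/8000})$, which proves (ii). If $k\le(\log n)^{\epsilon/5000}$, then $\eta=\epsilon/2$ gives $D^{-\eta/1000}=O((\log n)^{-\epsilon/4000})=o(1/k)$. Hence $\alpha\le(1+\epsilon)k^{-1+\epsilon}$ for large $n$. Finally, the best singleton has value at least $\opt/k$ by subadditivity. This proves (iii). \qed

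\end{document}
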